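# Short proofs of the planar embedding theorems for chainable continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anušić, Bruin and Činč proved that a point of a chainable continuum which avoids the zigzags of the bonding maps is accessible in some planar embedding. They also proved that a chainable continuum containing a nondegenerate indecomposable continuum has uncountably many planar embeddings that are not strongly equivalent. We give short proofs of both theorems using explicit homeomorphisms of the plane. The second proof gives continuum many embeddings for every nondegenerate chainable continuum other than the arc. We also give a short proof of the theorem of Ammerlaan, Anušić and Hoehn that the zigzag hypothesis is unnecessary.

## 1. Results and background

We identify the plane with $\mathbb C$. A point $p$ of $X\subset\mathbb C$ is *accessible* if some arc meets $X$ exactly in $p$. Embeddings $\varphi,\psi\colon X\to\mathbb C$ are *strongly equivalent* if $\psi=h\circ\varphi$ for a homeomorphism $h$ of $\mathbb C$.

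Let $f$ be a piecewise linear interval map with no constant piece. Its *laps* are its maximal intervals of monotonicity, and their endpoints are its *critical points*. An increasing lap $[c,d]$ is *inside a zigzag* if there are critical points $\alpha<c$ and $\beta>d$ such that $f|_{[\alpha,\beta]}$ attains its maximum at $\alpha$ and its minimum at $\beta$. For a decreasing lap, interchange maximum and minimum.

**Theorem A.** *Let $X=\varprojlim([0,1],f_n)$, with maps $f_n$ as above, and let $p=(p_n)\in X$, where $f_n(p_n)=p_{n-1}$. Suppose that for all but finitely many $n$, the point $p_n$ lies in a lap of $f_n$ that is not inside a zigzag. Then $X$ has a planar embedding in which $p$ is accessible.*

**Theorem B.** *Every nondegenerate chainable continuum other than the arc has $2^{\aleph_0}$ planar embeddings, no two of which are strongly equivalent. In particular, this holds for every chainable continuum containing a nondegenerate indecomposable continuum.*

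**Theorem C.** *Every point of every chainable continuum is accessible in some planar embedding.*

Our zigzag convention is the one used in the figures and proofs of [ABC, §7]. The text of Definition 7.1 there interchanges maximum and minimum, and never counts a critical point as inside a zigzag. Theorem C has no hypothesis on the point, so it covers every reading of that definition.

### Previous results

The two main results of Anušić, Bruin and Činč [ABC] are Theorem A (their Theorem 7.3 and Corollary 7.8) and the last sentence of Theorem B with "uncountably many" (their Theorems 9.14 and 9.17). Their proofs develop a calculus of permuted graphs and tubular chains. The second result also uses theorems of Mazurkiewicz, Kuykendall and Mioduszewski.

Ammerlaan, Anušić and Hoehn reproved Theorem A in terms of *radial departures* [AAH1, §5]. They traverse the two halves of a graph simultaneously, perturb and contract the resulting arc, and apply the Anderson–Choquet theorem.

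The same authors then proved Theorem C, solving the Nadler–Quinn problem of 1972. Building on [An], their proof uses contour factorizations [AAH1], bridging lemmas [AAH2], a theory of truncations, and Mioduszewski's theorem [AAH3]. They recover the uncountability theorem of [ABC] as a corollary.

For hereditarily decomposable continua, uncountably many embeddings were known in particular cases, such as the $\sin(1/x)$-continuum [Ma] and the Knaster accordion [Oz].

### What is new

- **Theorem A (§2).** We factor each bonding map into maps that are the identity on a half-line. Each factor is approximated in the plane by a product of two shears. No planar chains or Schoenflies theorem are needed.
- **Theorem B (§3).** We choose the signs of $\delta$ in a sequence of homeomorphisms $z\mapsto f(\operatorname{Re}z)+i\delta z$, and recover the signs from angles. Accessibility, composants and the three theorems used in [ABC] play no role. To my knowledge the statement is new in this generality. It answers Questions 6 and 7 of [ABC] for strong equivalence.
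- **Theorem C (§4).** Taking the *largest* lift of a map replaces the bridging lemmas. A monotone quotient replaces truncations and approximate inverse systems.

The only substantial outside result is Moore's decomposition theorem, which is used only for Theorem C.

### Conventions

Inverse limits $\varprojlim(J_n,f_n)$ have compact intervals $J_n$, $n\ge0$, as factors, and continuous bonding maps $f_n\colon J_n\to J_{n-1}$. The projections are $\pi_n$, and $f_{n,m}=f_{n+1}\circ\dots\circ f_m$. The largest diameter of a fibre of $\pi_n$ tends to $0$. The limit is unchanged by dropping finitely many coordinates or by composing consecutive bonding maps. We write $\mathbf 0=(0,0,\dots)$, and $\|\cdot\|$ is the supremum norm.

## 2. Proof of Theorem A

We start with a standard limit argument, in the spirit of [AC]. Let $Y$ be a compact metric space, let $\varepsilon_n\to0$, and let $\varphi_n\colon Y\to\mathbb C$ be continuous with fibres of diameter less than $\varepsilon_n$. Call $r_n>0$ a *tolerance* for $\varphi_n$ if $r_n\le r_{n-1}/2$ (when $n\geq 1$) and
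$$|\varphi_n(y)-\varphi_n(y')|>4r_n\quad\text{whenever } d(y,y')\ge\varepsilon_n .$$
By compactness, every sufficiently small positive number is a tolerance.

**Lemma 1.** *If $\|\varphi_{n+1}-\varphi_n\|\le r_n$ for all $n$, then $\varphi_n$ converges uniformly to an embedding $\varphi$, and $\|\varphi-\varphi_n\|\le 2r_n$.*

*Proof.* Convergence and the estimate follow from $\sum_{m\ge n}r_m\le2r_n$. If $y\ne y'$, then $d(y,y')\ge\varepsilon_n$ for some $n$, so $|\varphi(y)-\varphi(y')|>4r_n-2r_n-2r_n=0$. ∎

Call a continuous map $e\colon\mathbb R\to\mathbb R$ *one-sided* if it is the identity on $(-\infty,0]$ or on $[0,\infty)$.

**Lemma 2.** *Suppose that each $J_n$ contains $0$ and each $f_n$ is the restriction of a one-sided map. Then $X=\varprojlim(J_n,f_n)$ has a planar embedding in which $\mathbf 0$ is accessible.*

*Proof.* Let $S=\{0\}\times[-1,0]$. Suppose $e$ is the identity on $(-\infty,0]$, and write $t^+=\max(t,0)$. For $\delta>0$, the shears
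$$V(t,y)=(t,\;y+\delta t^+),\qquad W(t,y)=\bigl(t+e(y/\delta)-y/\delta,\;y\bigr)$$
are homeomorphisms of the plane. Their composition $H=W\circ V$ fixes $S$ pointwise and satisfies
$$H(t,0)=(e(t),\,\delta t^+).$$
If instead $e$ is the identity on $[0,\infty)$, conjugate by $(t,y)\mapsto(-t,y)$. Thus each $f_n$ can be approximated on $J_n$, as closely as we wish, by a plane homeomorphism $H_n$ fixing $S$ pointwise.

Form $Y=X\cup S$ by gluing the top of $S$ to $\mathbf 0$. Let $\psi_n\colon Y\to\mathbb C$ equal $\pi_n$ on $X$ and the identity on $S$. Put
$$\varphi_n=H_1\circ\dots\circ H_n\circ\psi_n .$$
The fibres of $\varphi_n$ are single points or fibres of $\pi_n$.

Choose the $H_n$ inductively. Given $H_1,\dots,H_n$ and a tolerance $r_n$, take $H_{n+1}\circ\psi_{n+1}$ so close to $\psi_n$ that $\|\varphi_{n+1}-\varphi_n\|\le r_n$. Lemma 1 gives an embedding of $Y$. The image of $S$ is the required arc. ∎

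Let $f$ be defined on an interval containing $0$, with $f(0)=0$. A *reversal* of $f$ is a pair $u<0<v$ such that
$$f(u)>f(t)>f(v)\quad\text{for all }t\in(u,v).$$
This is a negative radial departure in the language of [AAH1]. Note that $f(u)>0>f(v)$.

**Lemma 3.** *A piecewise linear map $f$ on a compact interval, with $f(0)=0$ and no reversal, is the restriction of a finite composition of one-sided maps.*

*Proof.* Extend $f$ to $\mathbb R$ with slope $1$. This creates no reversal. We induct on the number of linear pieces of slope $\le0$, counting $0$ as a breakpoint.

Let $[a,b]$ be the largest interval containing $0$ on which $f$ is strictly increasing. It may be degenerate or unbounded. If it is unbounded, then $f$ maps one of the two half-lines into itself. Let $e_1$ equal $f$ on that half-line, let $e_2$ equal $f$ on the other, and let each be the identity elsewhere. Then $f=e_2\circ e_1$. This includes the base case.

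Otherwise, define the finite numbers
$$a'=\sup\{t<a: f(t)<f(a)\},\qquad b'=\inf\{t>b:f(t)>f(b)\}.$$
Then $f\ge f(a)$ on $[a',b]$ and $f\le f(b)$ on $[a,b']$. We cannot have both
$$\max_{[a',a]}f>f(b)\qquad\text{and}\qquad\min_{[b,b']}f<f(a),$$
since the last point attaining this maximum and the first point attaining this minimum would form a reversal. Replacing $f(t)$ by $-f(-t)$ if necessary, we may therefore assume that $f([b,b'])\subset[f(a),f(b)]$.

Take $c>b'$ such that $f$ is linear and increasing on $[b',c]$. Let $g$ be linear on $[b,c]$ and equal to $f$ outside $(b,c)$. Then $g$ is strictly increasing on $[a,c]$, and $g([a,c])=f([a,c])$. Hence $f=g\circ e$, where
$$e=(g|_{[a,c]})^{-1}\circ f\ \text{ on }[b,c],\qquad e=\mathrm{id}\ \text{ elsewhere}.$$
The map $e$ is continuous, and it is one-sided because $b\ge0$.

A reversal $(u,v)$ of $g$ would have $u<a$ and $v>c$, and so would be a reversal of $f$. Also, $g$ has fewer pieces of slope $\le 0$, because the one starting at $b$ has disappeared. The induction hypothesis applies to $g$. ∎

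Insert the factors given by Lemma 3 as separate bonding maps, with the successive images of $J_n$ as the new factor spaces. Lemma 2 then gives the following piecewise linear form of [AAH1, Proposition 5.2].

**Corollary 4.** *If every $f_n$ is piecewise linear, fixes $0$ and has no reversal, then $\varprojlim(J_n,f_n)$ has a planar embedding in which $\mathbf 0$ is accessible.* ∎

*Proof of Theorem A.* Drop finitely many coordinates so that the hypothesis holds for every $n$. Translate the factor intervals so that $p=\mathbf 0$. Reflect them where necessary, one after another, so that each $f_n$ increases on the given lap $[c,d]\ni0$.

Suppose $(u,v)$ is a reversal of $f_n$. Then $u<c$ and $v>d$. Moreover, $f_n$ decreases just to the right of $u$ and just to the left of $v$. Moving $u$ and $v$ to the outer endpoints of these two decreasing laps shows that $[c,d]$ is inside a zigzag, a contradiction. So Corollary 4 applies. ∎

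## 3. Proof of Theorem B

From §2 we need only Lemma 1. We also use three textbook facts (see [Na]):

- A chainable continuum is an inverse limit of intervals.
- A nondegenerate locally connected chainable continuum is an arc.
- Every component of a proper closed subset of a continuum meets the boundary of that subset.

Write $X=\varprojlim(J_n,f_n)$. Since $X$ is not locally connected, there is a closed ball $N$ about some point $p$ such that the component of $p$ in $N$ is not a neighbourhood of $p$. Thus every neighbourhood of $p$ meets infinitely many components of $N$, and each of these reaches the boundary of $N$. By compactness we obtain pairwise disjoint continua $A_k\subset X$ and points
$$a_k,b_k\in A_k,\qquad a_k\to a,\quad b_k\to b,\quad a\ne b .$$

### Step 1. An angle

Let $\varphi\colon X\to\mathbb C$ be continuous. Suppose that $\varphi(x)-\varphi(y)$ is nonzero and has a continuous argument on the continuum $A_k\times A_{k+1}$. Define $w_k(\varphi)$ to be the value of this argument at $(b_k,a_{k+1})$ minus its value at $(a_k,b_{k+1})$.

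By connectedness, $w_k(\varphi)$ does not depend on the choice of argument. By compactness, $w_k$ is defined on an open set of maps and is continuous there. In our construction its sign will record on which side of $A_k$ the continuum $A_{k+1}$ runs.

Let $D=\{(z,z')\in\mathbb C^2:z\ne z'\}$. Call a homeomorphism $h$ of $\mathbb C$ *positive* if
$$\frac{h(z)-h(z')}{z-z'}$$
has a continuous argument $\theta_h$ on $D$. Compositions of positive homeomorphisms are positive.

The map $(z,z')\mapsto z-z'$ is a homotopy equivalence $D\to\mathbb C\setminus\{0\}$, so any homeomorphism $h\times h$ acts on the fundamental group $\mathbb Z$ of $D$ by $\pm1$. By the lifting criterion, either $h$ or its complex conjugate $\bar h$ is positive.

The function $\theta_h$ is symmetric. Indeed, $\theta_h(z,z')-\theta_h(z',z)$ is continuous with values in $2\pi\mathbb Z$, hence constant, and it changes sign when $z$ and $z'$ are swapped.

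For positive $h$, and whenever $w_k(\varphi)$ is defined, we have
$$w_k(h\circ\varphi)=w_k(\varphi)+E_k(h,\varphi),\tag{1}$$
where
$$E_k(h,\varphi)=\theta_h\bigl(\varphi(b_k),\varphi(a_{k+1})\bigr)-\theta_h\bigl(\varphi(a_k),\varphi(b_{k+1})\bigr).$$
For any continuous $\varphi$ with $\varphi(a)\ne\varphi(b)$, the term $E_k(h,\varphi)$ is defined for large $k$, and symmetry gives
$$E_k(h,\varphi)\to0\quad\text{as }k\to\infty.\tag{2}$$

### Step 2. Prescribing the signs

We choose increasing sequences $(n_j)$ and $(k_j)$. For each word $\sigma\in\{\pm1\}^j$ we also choose a positive homeomorphism $G_\sigma$ and a tolerance $r_\sigma$ for $\varphi_\sigma=G_\sigma\circ\pi_{n_j}$. For $j\ge1$, writing $\sigma'$ for $\sigma$ without its last letter $\sigma_j$, we require:

- **(a)** $\|\varphi_\sigma-\varphi_{\sigma'}\|\le r_{\sigma'}$;
- **(b)** $\sigma_j\,w_{k_j}(\varphi)>2$ whenever $\|\varphi-\varphi_\sigma\|\le2r_\sigma$.

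Start with $G_\emptyset=\mathrm{id}$, an index $n_0$ such that $\pi_{n_0}(a)\ne\pi_{n_0}(b)$, and any tolerance.

Suppose stage $j-1$ is complete, and put $n=n_{j-1}$. Using (2), choose $k=k_j$ so large that:

- $\pi_n(b_k)-\pi_n(a_{k+1})$ and $\pi_n(a_k)-\pi_n(b_{k+1})$ are nonzero and have opposite signs;
- $|E_k(G_{\sigma'},\pi_n)|<1$ for all words $\sigma'$ of length $j-1$.

Next choose $m=n_j>n$ so that the intervals $\pi_m(A_k)$ and $\pi_m(A_{k+1})$ are disjoint. Extend $f_{n,m}$ to a continuous map $f\colon\mathbb R\to\mathbb R$. For real $\delta\ne0$, define the Hénon-type map
$$H_\delta(z)=f(\operatorname{Re}z)+i\delta z,\qquad\text{that is,}\qquad H_\delta(t,y)=(f(t)-\delta y,\ \delta t).$$
This is a homeomorphism for every continuous $f$. It is positive, since scaling $f$ to $0$ deforms it through homeomorphisms to $z\mapsto i\delta z$. Moreover,
$$H_\delta\circ\pi_m=\pi_n+i\delta\pi_m .$$

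On $A_k\times A_{k+1}$, the difference $H_\delta(\pi_m x)-H_\delta(\pi_m y)$ stays in the open upper half-plane for one sign of $\delta$, and in the open lower half-plane for the other. At the two marked pairs it tends, as $\delta\to0$, to real numbers of opposite signs. Hence $w_k(H_\delta\circ\pi_m)$ tends to $\pi$ as $\delta\to0$ from one side, and to $-\pi$ from the other.

Given $\sigma$, put $G_\sigma=G_{\sigma'}\circ H_\delta$, with $\delta$ on the side where this limit is $\sigma_j\pi$. As $\delta\to0$, the map $\varphi_\sigma$ tends uniformly to $\varphi_{\sigma'}$, and (1) gives
$$\sigma_j\,w_k(\varphi_\sigma)\longrightarrow\pi+\sigma_jE_k(G_{\sigma'},\pi_n)>2 .$$
So (a) and (b) hold if we take first $|\delta|$ and then $r_\sigma$ small enough.

### Step 3. Counting

By Lemma 1, each infinite sequence $\sigma\in\{\pm1\}^{\mathbb N}$ yields an embedding $\varphi_\sigma$ of $X$. By (b),
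$$\sigma_j\,w_{k_j}(\varphi_\sigma)>2\quad\text{for all }j .$$

Suppose $\varphi_\tau=h\circ\varphi_\sigma$. If $h$ is positive, then (1) and (2) give $w_{k_j}(\varphi_\tau)-w_{k_j}(\varphi_\sigma)\to0$. Hence $\tau_j=\sigma_j$ for all large $j$. If $\bar h$ is positive, the same argument gives $\tau_j=-\sigma_j$ for all large $j$, because conjugation changes the sign of $w_k$.

Each strong equivalence class therefore contains $\varphi_\sigma$ for only countably many $\sigma$. So these embeddings represent $2^{\aleph_0}$ classes. ∎

## 4. Proof of Theorem C

We reduce to Corollary 4. As in [An, AAH1, AAH2], we write the bonding maps as $t_j\circ s_j$ and regroup the factors as $s_j\circ t_{j+1}$.

A *path* is a finite interval of integers containing $0$. A *walk* is a map $f\colon P\to Q$ between paths with $f(0)=0$ and $|f(i+1)-f(i)|\le1$. Linear interpolation extends $f$ to a map $\hat f\colon\hat P\to\hat Q$ of the convex hulls. This extension respects composition.

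The *right half* of $f$ is the sequence $f(0),f(1),\dots$, and the *left half* is $f(0),f(-1),\dots$. A half *reaches $a$ before $b$* if it takes the value $a$ without having taken the value $b$ earlier.

Call $f$ *bad* if there are integers $a<0<b$ such that its right half reaches $a$ before $b$ and its left half reaches $b$ before $a$. If $(u,v)$ is a reversal of $\hat f$, then so is $(\lfloor u\rfloor,\lceil v\rceil)$, and hence $f$ is bad.

For each half of $f$, list its values in order of first appearance. The pair of lists is the *type* of $f$. Walks into a given path have only finitely many types. Whether $g\circ f$ is bad depends only on $g$ and the type of $f$, since the lists of $g\circ f$ are obtained by applying $g$ to those of $f$ and deleting repetitions.

The next lemma is a discrete form of the contour factorization of [AAH1].

**Lemma 5.** *For each type of walks into $Q$, there is a walk $t\colon T\to Q$ of that type such that every walk $f$ of that type equals $t\circ s$ for some walk $s$ with nonnegative right half.*

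*Proof.* We treat the right half using nonnegative integers. The left half is treated in the same way using nonpositive integers.

Let the list be $y_0=0,y_1,\dots,y_r$. Each set $Q_i=\{y_0,\dots,y_i\}$ is an interval with $y_i$ at one end. Let $t$ go by unit steps straight from $y_0$ to $y_1$, then straight to $y_2$, and so on, arriving at $y_i$ at time $\tau_i$. Then $t$ has the given list.

For $i\ge1$, the block $B_i=\{\tau_i-i,\dots,\tau_i\}$ contains $\tau_{i-1}$, and $t$ maps it isometrically onto $Q_i$. Indeed, set $B_0=\{0\}$. If $y_i$ is adjacent to $y_{i-1}$, then $B_i=B_{i-1}\cup\{\tau_i\}$ and induction applies. Otherwise $y_{i-1}$ and $y_i$ are opposite ends of $Q_i$, and $B_i=\{\tau_{i-1},\dots,\tau_i\}$.

Put $s=(t|_{B_i})^{-1}\circ f$ between the first visits of $f$ to $y_{i-1}$ and to $y_i$. After the first visit to $y_r$, continue to use $B_r$. Consecutive formulas agree, since both give $\tau_i$ at the first visit to $y_i$. ∎

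**Lemma 6.** *For any walks $f_n\colon P_n\to P_{n-1}$, the space $Z=\varprojlim(\hat P_n,\hat f_n)$ has a planar embedding in which $\mathbf 0$ is accessible.*

*Proof.* Start with $n_0=0$ and $M_0=\{1,2,\dots\}$. Suppose we have $n_j$ and an infinite set $M_j$ of larger integers. Pass to an infinite subset of $M_j$ on which the type of $f_{n_j,m}$ is constant. Let $t_j\colon T_j\to P_{n_j}$ be the walk given by Lemma 5 for this type.

For each remaining $m$, consider the walks $s\colon P_m\to T_j$ with $t_j\circ s=f_{n_j,m}$, which we call *lifts*. The pointwise maximum of two lifts is a lift. So there is a largest lift $\lambda_m$, and its right half is nonnegative by Lemma 5.

Pass to a further infinite subset on which the type of $\lambda_m$ is constant. Let $n_{j+1}$ be its least element, let $M_{j+1}$ consist of its other elements, and put $s_j=\lambda_{n_{j+1}}$.

*Claim. If $m\in M_{j+1}$ and $g=f_{n_{j+1},m}$, then $s_j\circ g$ is not bad.*

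Let $a<0<b$, and suppose the right half of $s_j\circ g$ reaches $a$ before $b$, at time $v$. Then $s_j$ avoids $b$ between $0$ and $g(v)$, and $s_j(g(v))=a$. The right half of $s_j$ is nonnegative, so $g(v)<0$. Thus the left half of $s_j$ reaches $a$ before $b$.

The left half of $\lambda_m$ does the same, since $\lambda_m$ and $s_j$ have the same type. But $s_j\circ g$ is a lift, so $s_j\circ g\le\lambda_m$. Hence the left half of $s_j\circ g$ also reaches $a$ before $b$. This proves the claim.

The walk $t_{j+1}$ has the same type as one of the walks $g$ in the claim. So $s_j\circ t_{j+1}$ is not bad, and its linear extension has no reversal. Since $t_j\circ s_j=f_{n_j,n_{j+1}}$, regrouping the sequence
$$\hat P_{n_0}\xleftarrow{\ \hat t_0\ }\hat T_0\xleftarrow{\ \hat s_0\ }\hat P_{n_1}\xleftarrow{\ \hat t_1\ }\hat T_1\xleftarrow{\ \hat s_1\ }\cdots$$
identifies $Z$ with the inverse limit of the maps $\hat s_j\circ\hat t_{j+1}$. This identification preserves $\mathbf 0$. Apply Corollary 4. ∎

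**Lemma 7.** *Let $X$ be a chainable continuum and $p\in X$. There are a space $Z$ as in Lemma 6 and a continuous surjection $q\colon Z\to X$ such that $q(\mathbf 0)=p$ and every fibre of $q$ is a point or an arc.*

*Proof.* Choose open chain covers $\{U_n(i):i\in P_n\}$ of $X$ with mesh tending to $0$, indexed so that $p\in U_n(0)$. Thus $U_n(i)$ meets $U_n(i')$ exactly when $|i-i'|\le1$. If each cover is taken fine enough, we can choose $f_n\colon P_n\to P_{n-1}$ with
$$f_n(0)=0,\qquad \overline{U_n(i)}\subset U_{n-1}(f_n(i)).$$
Adjacent links intersect, so $f_n$ is a walk. Let $Z=\varprojlim(\hat P_n,\hat f_n)$.

For $x\in X$, let $L_n(x)$ be the convex hull of $\{i:x\in U_n(i)\}$. It is a vertex or an edge of $\hat P_n$. The map $\hat f_n$ sends $L_n(x)$ into $L_{n-1}(x)$, and this restriction is either constant or a homeomorphism onto $L_{n-1}(x)$. Hence $K_x=\varprojlim L_n(x)\subset Z$ is a point or an arc. Also $\mathbf 0\in K_p$.

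Every $z\in Z$ lies in some $K_x$. To see this, take the smallest vertex or edge containing $z_n$, and let $W_n\neq\emptyset$ be the intersection of the corresponding one or two links. Then $\overline{W_n}\subset W_{n-1}$. So there is a point $x\in\bigcap_nW_n$, and $z\in K_x$.

Finally, suppose $z\in K_x$, $z'\in K_{x'}$ and $|z_n-z_n'|<1$. Then $L_n(x)$ and $L_n(x')$ share a vertex, so $x$ and $x'$ lie in a common link of the $n$th cover. It follows that setting $q(z)=x$ for $z\in K_x$ gives a well-defined continuous map. Its fibres are the sets $K_x$. ∎

We finish with **Moore's theorem** [Mo]: *if an upper semicontinuous decomposition of $S^2$ has more than one element, and its elements are continua that do not separate $S^2$, then the quotient is homeomorphic to $S^2$.*

*Proof of Theorem C.* Take $q\colon Z\to X$ from Lemma 7. By Lemma 6, we may assume that $Z\subset\mathbb C\subset S^2$ and that an arc $S\subset\mathbb C$ meets $Z$ exactly in $\mathbf 0$.

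Decompose $S^2$ into the fibres of $q$ and the single points outside $Z$. The associated equivalence relation is closed, so the decomposition is upper semicontinuous. Its elements are points and arcs, which do not separate $S^2$. By Moore's theorem the quotient is a sphere, and removing the image of $\infty$ leaves a plane.

In this plane the image of $Z$ is a copy of $X$. The image of $S$ is an arc meeting that copy exactly in $p$. ∎
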